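\documentclass[11pt,twoside]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}

\title{Concentration in Lotka-Volterra parabolic or integral equations:\\
optimal rates and generic convergence to a single Dirac mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We consider the two selection-mutation models of Barles, Mirrahimi and Perthame, in which mutations act through a Laplacian or through an integral operator. As the mutation size $\e$ vanishes, the logarithmic transform of the density approaches a solution of a constrained Hamilton-Jacobi equation. We prove that the error is of order $\e|\ln\e|$ and that this order is optimal. No concavity is assumed, and the limiting population size may jump. We also prove that the limit problem is well posed among multipliers that are only measurable, for Hamiltonians that need to be monotone in the multiplier only at zero momentum. Finally, for the parabolic model and for a class of integral models, we show that a generic initial profile leads to a single Dirac mass at almost every time, in any dimension.
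\end{abstract}

\noindent{\bf AMS Class. No:} 35B25, 35F21, 35K57, 47G20, 49L25, 92D15

\section{Introduction}

Barles, Mirrahimi and Perthame \cite{BMP}, following \cite{DJMP,PB}, studied two models for a population that is structured by a trait $x\in\R^d$ and competes for one resource. The density $n_\e(t,x)$ grows at a rate $R$ which depends on the trait and on the weighted population size
\begin{equation}\label{Ie}
I_\e(t)=\int_{\R^d}\psi(x)\,n_\e(t,x)\,dx .
\end{equation}
In the \emph{parabolic model}, mutations are diffusive:
\begin{equation}\label{par}
\e\,\p_t n_\e=\e^2\Delta n_\e+R(x,I_\e(t))\,n_\e,\qquad n_\e(0,\cdot)=n_\e^0 .
\end{equation}
In the \emph{integral model}, $\psi\equiv1$, mutants are born at a rate $b$, and their traits are distributed by a kernel $K$:
\begin{equation}\label{int}
\e\,\p_t n_\e=R(x,I_\e(t))\,n_\e+\int K(z)\,b(x+\e z,I_\e(t))\,n_\e(t,x+\e z)\,dz,\qquad n_\e(0,\cdot)=n_\e^0 .
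\end{equation}
The main theorems of \cite{BMP} say that a subsequence of $u_\e=\e\ln n_\e$ converges to a viscosity solution of
\begin{equation}\label{HJ}
\begin{cases}
\p_t u=H(x,\nabla u,I(t)),\qquad u(0,\cdot)=u^0,\\
\max_{x\in\R^d}u(t,x)=0\quad\text{for all }t\ge0 ,
\end{cases}
\qquad H(x,p,I)=R(x,I)+b(x,I)\,\cK(p).
\end{equation}
Here $b\equiv1$ and $\cK(p)=|p|^2$ for \eqref{par}, while $\cK(p)=\int K(z)e^{p\cdot z}dz$ for \eqref{int}. In this paper we determine the speed of this convergence, and we ask when the limit of $n_\e$ is really a Dirac mass.

We treat both models together. Let $G(x,I)=H(x,0,I)$ be the total growth rate, equal to $R$ for \eqref{par} and to $R+b$ for \eqref{int}. As in \cite{BMP}, we assume
\begin{equation}\label{a1}
0<\psi_m<\psi<\psi_M,\quad \psi\in W^{2,\infty}(\R^d),\qquad
K\ge0,\quad\int K=1,\quad\int K(z)e^{|z|^2}dz<\infty,
\end{equation}
and, for some constants $0<I_m<I_M$ and $K_1>0$,
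\begin{equation}\label{a2}
\min_x G(x,I_m)=0,\qquad \max_x G(x,I_M)=0,\qquad -K_1\le\p_IG\le-K_1^{-1}.
\end{equation}
Only the values of $I$ in $\cI=[I_m/2,2I_M]$ play a role. On $\R^d\times\cI$ we require that
\begin{equation}\label{a3}
R,b\in C^2,\qquad |D^jR|,\ |D^jb|\le K_2\quad(j=0,1,2),\qquad b\ge b_m>0 .
\end{equation}
This $C^2$ regularity in $(x,I)$, which is also assumed in \cite{CL}, is our only addition to the hypotheses of \cite{BMP}. The initial densities satisfy, with $A,B>0$,
\begin{equation}\label{a4}
I_m\le I_\e(0)\le I_M,\qquad 0\le n_\e^0(x)\le e^{(B-A|x|)/\e}.
\end{equation}

Let $\cD=\cD(L,A,B)$ be the set of $L$-Lipschitz functions $g$ with $g(x)\le B-A|x|$. We call $g$ \emph{admissible} if it belongs to such a set and $\max g=0$. A \emph{solution} of \eqref{HJ} is a pair $(u,I)$, where $I:[0,\infty)\to\cI$ is measurable, and $u$ is Lipschitz on each strip $[0,T]\times\R^d$ and satisfies \eqref{HJ} in the viscosity sense of \cite{Ishii,LP}. Our first theorem concerns the limit problem.

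\begin{theorem}\label{th.wp}
Assume \eqref{a1}--\eqref{a3}. For every admissible $u^0$, problem \eqref{HJ} has exactly one solution. After modification on a null set, $I$ is right-continuous and $I(t)+C_0t$ is nondecreasing for some constant $C_0$, which is $0$ if $\nabla\cK(0)=0$. Two solutions with data $u_1^0,u_2^0\in\cD$ satisfy, with $C=C(T,\cD)$,
\[
\|u_1-u_2\|_{L^\infty([0,T]\times\R^d)}+\sup_{t\le T}\Big|\int_0^t(I_1-I_2)\Big|+\|I_1-I_2\|_{L^1(0,T)}^2\le C\,\|u_1^0-u_2^0\|_{L^\infty(\R^d)}.
\]
\end{theorem}

The second theorem is our main result.

\begin{theorem}\label{th.rate}
Assume \eqref{a1}--\eqref{a4}, and let $n_\e$ solve the parabolic or the integral model. Suppose that the functions $u_\e^0=\e\ln n_\e^0$ are $L$-Lipschitz and converge locally uniformly to $u^0$. Then $u^0$ is admissible. Let $(u,I)$ be the solution of \eqref{HJ}. For every $T>0$ there are $C,\rho_0,\e_0>0$ such that, with
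\[
\delta_\e(\rho)=\e|\ln\e|+\sup_{|x|\le\rho+\rho_0}|u_\e^0-u^0|(x),
\]
we have, for all $\e\le\e_0$ and $\rho\in[0,\infty]$,
\begin{gather}
\sup_{t\le T,\ |x|\le\rho}|u_\e-u|(t,x)\le C\,\delta_\e(\rho),\label{r1}\\
\sup_{t\le T}\Big|\int_0^t(I_\e-I)\Big|\le C\,\delta_\e(0),\qquad
\|I_\e-I\|_{L^1(0,T)}\le C\,\delta_\e(0)^{1/2}.\label{r2}
\end{gather}
Moreover $I_\e(t)\to I(t)$ at every $t>0$ where $I$ is continuous.

In both models, each of the three estimates is optimal: there are data with $\|u_\e^0-u^0\|_\infty=O(\e|\ln\e|)$ for which the reverse inequality holds with a positive constant (for $\rho\ge1$ in \eqref{r1}).
\end{theorem}

For the parabolic model, \cite{BMP} also allows initial data without any regularity. Theorem \ref{th.rough} extends \eqref{r1}--\eqref{r2} to that case.

The density $n_\e(t,\cdot)$ concentrates on the set $Z(t)=\{x:u(t,x)=0\}$, but its limit need not be a sum of Dirac masses. Indeed, if $d\ge2$, all data are radial and $u^0(0)<0$, then for small $t$ the limit is radial and vanishes near the origin, so it has no atom. Our third theorem shows that this behavior is exceptional when
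\begin{equation}\label{a5}
\nabla\cK(0)=0\qquad\text{and}\qquad\p_Ib\le0 .
\end{equation}
This always holds for the parabolic model. For the integral model it means that $K$ has mean zero and that competition does not increase $b$. Let $X$ be the set of admissible $C^1$ functions, with the distance $\|\nabla g_1-\nabla g_2\|_\infty$. It is a Baire space.

\begin{theorem}\label{th.gen}
Assume \eqref{a1}--\eqref{a3} and \eqref{a5}. There is a dense $G_\delta$ set $X_0\subset X$ such that, if $u^0\in X_0$, then $Z(t)$ is a single point $\bar x(t)$ for almost every $t>0$. For any initial data as in Theorem \ref{th.rate} with limit $u^0\in X_0$, the whole family satisfies
\[
n_\e(t,\cdot)\ \underset{\e\to0}{\longrightarrow}\ \frac{I(t)}{\psi(\bar x(t))}\,\delta_{\bar x(t)}\quad\text{narrowly},
\qquad G(\bar x(t),I(t))=0,\qquad\text{for a.e. }t>0 .
\]
\end{theorem}

We do not know whether \eqref{a5} can be removed from this statement.

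Let us compare these results with earlier work. Uniqueness for \eqref{HJ} was proved in particular cases in \cite{PB,MR}. The closest result to Theorem \ref{th.wp} is that of Calvez and Lam \cite{CL}, who proved uniqueness when $I\in BV$ and $\p_IH<0$ for all $p$. This gives convergence of the whole family $u_\e$, with no rate. They allow more general convex Hamiltonians, unbounded coefficients and locally Lipschitz solutions, which we do not consider. On the other hand, for the integral model their monotonicity condition forces $\p_Ib\le0$, and their application to this model assumes that $K$ is symmetric. Theorem \ref{th.wp} needs neither of these conditions nor the $BV$ hypothesis, and it is quantitative.

To our knowledge, error estimates were available only for the parabolic model with uniformly concave $R$ and $u^0$. In that case $u$ and $I$ are smooth, and Guinet, Mirrahimi and Roquejoffre \cite{GMR} obtain a first order expansion. In Theorem \ref{th.rate}, $u$ may have singularities and $I$ may jump. Likewise, concentration on one trait was known under structural conditions, such as monotonicity of $R$ in dimension one \cite{PB} or concavity \cite{LMP}. Theorem \ref{th.gen} puts no condition on the shape of $R(\cdot,I)$.

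Several ideas come from elsewhere. Comparing two multipliers along optimal curves, and integrating by parts against the primitive of their difference, is the method of \cite{CL}, where the monotonicity of $I$ is also studied. We differentiate along the segment that joins the two multipliers, so that only the sign of $\p_IH$ at $p=0$ matters. For viscous equations without constraint, the rate $\e|\ln\e|$ is due to Chaintron and Daudin \cite{CD} and to Cirant and Goffi \cite{CG}, who use the adjoint equation. We need nonlocal operators and coefficients that are only $BV$ in time, and we give a proof by comparison. It uses the backward Lax-Oleinik operator, a classical tool in regularity theory \cite{BCJS,Bernard}. Generic uniqueness of minimizers is also a classical theme, see \cite{Mane}. The difficulty in Theorem \ref{th.gen} is that a perturbation of $u^0$ changes $I$, and with it the functional to be maximized.

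Section \ref{s.pre} recalls the bounds on $I_\e$ and the control formula. In Sections \ref{s.reg} and \ref{s.lin} the function $I$ is prescribed, and we prove regularity results and an error estimate. Section \ref{s.stab} deals with the constraint. Theorems \ref{th.wp} and \ref{th.rate} are proved in Section \ref{s.asy}, and Theorem \ref{th.gen} in Section \ref{s.gen}. The appendices treat irregular initial data and the optimality of the rates.

\section{Preliminary results}\label{s.pre}

The following statement is all that we use from \cite{BMP}.

\begin{theorem}[{\cite[Theorems 2.1--2.4]{BMP}}, see also \cite{PB}]\label{th.BMP}
Assume \eqref{a1}--\eqref{a4}. For small $\e$, each model has a unique solution $n_\e\in C(\R^+;L^1(\R^d))$. It is nonnegative and, with $c,C>0$ independent of $\e$,
\begin{equation}\label{bv}
I_m-C\e^2\le I_\e(t)\le I_M+C\e^2,\qquad I_\e'(t)\ge-C-\frac C\e\,e^{-ct/\e}.
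\end{equation}
\end{theorem}

Fix $T>0$, and let $\cJ$ be the set of functions $J:[0,T]\to\cI$ with total variation at most $V$. By \eqref{bv}, $I_\e\in\cJ$ for all small $\e$ if $V$ is large enough. From now on, $C$ denotes constants that depend only on $T,V,L,A,B,d$ and the quantities in \eqref{a1}--\eqref{a3}.

In both models $\cK$ is smooth and nonnegative, and $D^2\cK>0$. A \emph{truncation at level $P$} is a smooth function $\tilde\cK\ge0$, equal to $\cK$ for $|p|\le P$, whose Hessian is bounded and uniformly positive. One example is $\chi\cK+M\omega$ with $M$ large. Here $\chi\ge0$ is a cutoff equal to $1$ for $|p|\le P+1$, and $\omega$ is a smooth convex function that vanishes for $|p|\le P$, whose Hessian is bounded and is uniformly positive for $|p|\ge P+1$. We set $\tilde H=R+b\tilde\cK$ and
\[
\Lambda(x,q,I)=\max_p\big[-p\cdot q-\tilde H(x,p,I)\big]=b\,\tilde\cK^*(-q/b)-R .
\]
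This Lagrangian is $C^2$, with bounded derivatives up to order two when $q$ is bounded. It is uniformly convex in $q$, and $|\Lambda|+|\nabla_x\Lambda|+|\nabla_q\Lambda|^2=O(1+|q|^2)$. For a Lipschitz function $g$, a measurable $J:[0,T]\to\cI$ and $\gamma\in H^1(0,t;\R^d)$, we define
\begin{equation}\label{S}
\cA_t(\gamma;g,J)=g(\gamma(0))-\int_0^t\Lambda(\gamma,\dot\gamma,J)\,ds,\qquad
S[g,J](t,x)=\max_{\gamma(t)=x}\cA_t(\gamma;g,J).
\end{equation}
Maximizers exist by the direct method. The constraint in \eqref{HJ} is expressed through
\[
F[g,J](t)=\sup_xS[g,J](t,x).
\]

We recall the link between \eqref{S} and the equation
\begin{equation}\label{HJJ}
\p_tv=H(x,\nabla v,J(t)),\qquad v(0,\cdot)=g .
\end{equation}
Restrict the curves in \eqref{S} to $|\dot\gamma|\le M$. The Hamiltonian of this control problem is globally Lipschitz in $(x,p)$ and measurable in $t$, and it is classical that the value function is the unique Lipschitz viscosity solution of the associated Cauchy problem \cite{Ishii,LP,BJ}. For large $M$ this Hamiltonian equals $H$ on $|p|\le P$. Letting $M\to\infty$, we see that a Lipschitz viscosity solution of \eqref{HJJ} with $|\nabla v|\le P$ equals $S[g,J]$. Conversely, $S[g,J]$ solves \eqref{HJJ} if its maximizers have uniformly bounded speed and $|\nabla S[g,J]|\le P$.

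Finally, we use Gronwall's lemma for a finite measure $\mu\ge0$ on $(0,T)$, possibly with atoms. For a bounded Borel function $f\ge0$,
\begin{equation}\label{gron}
f(t)\le a+C\int_{(0,t)}f\,d\mu\ \text{ for all }t\le T\quad\Longrightarrow\quad f\le a\,e^{C\mu((0,T))}.
\end{equation}
This follows by iteration, since $\{s_1<\dots<s_k\}$ has product measure at most $\mu((0,T))^k/k!$.

\section{Regularity results for equation (\ref{HJJ})}\label{s.reg}

When $b$ depends on $x$, the gradient bound obtained in \cite{BMP} grows with $|x|$. We show that the bound on the variation of $J$ gives a global one for \eqref{HJJ}.

\begin{theorem}\label{th.reg}
There is $P\ge L$, with the same dependence as the constants $C$, such that the following holds for all $L$-Lipschitz $g$, all $J\in\cJ$ and all truncations at a level at least $P$.

(i) To each maximizer $\gamma$ in \eqref{S} corresponds a function $p$ on $[0,t]$ such that
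\begin{equation}\label{ham}
\dot\gamma=-\nabla_pH(\gamma,p,J),\qquad\dot p=\nabla_xH(\gamma,p,J),
\end{equation}
with $|p|\le P$ and $|\dot\gamma|+|\dot p|\le C$. If $g\in C^1$, then $p(0)=\nabla g(\gamma(0))$. If $\cA_t(\gamma;g,J)=F[g,J](t)$, then $p(t)=0$.

(ii) The function $v=S[g,J]$ does not depend on the truncation. It solves \eqref{HJJ} in the viscosity sense and almost everywhere, and
\begin{equation}\label{reg}
|\nabla v|\le P,\qquad|\p_tv|\le C,\qquad D^2v(t,\cdot)\ge-\frac Ct\,\mathrm{Id}.
\end{equation}
\end{theorem}

We first bound the optimal curves, and then deduce the regularity of $v$.

\subsection{Bounds on the optimal curves}\label{s.curves}

Let $\gamma$ be a maximizer and $p=-\nabla_q\Lambda(\gamma,\dot\gamma,J)$. By the Euler-Lagrange equation, $p$ is absolutely continuous and \eqref{ham} holds with $\tilde H$ in place of $H$. In particular $(\gamma,p)$ is Lipschitz. The first variation of $-\int_0^t\Lambda$ in a direction $\xi$ is $p(t)\cdot\xi(t)-p(0)\cdot\xi(0)$. This gives $|p(0)|\le L$ and the two endpoint conditions in (i).

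Write $\zeta=(\gamma,p)$ and $E(s)=\tilde H(\zeta(s),J(s))$. For fixed $I$, the derivative of $s\mapsto\tilde H(\zeta(s),I)$ vanishes when $J(s)=I$, and it is $O(|J(s)-I|)$ in general. Given a partition $s=s_0<\dots<s_k=s'$, the sum of the terms $|\tilde H(\zeta(s_{j}),J(s_{j-1}))-\tilde H(\zeta(s_{j-1}),J(s_{j-1}))|$ is therefore $O(V\max_j(s_j-s_{j-1}))$. Hence, for $f\in C^1$ and as the mesh tends to zero,
\begin{equation}\label{energy}
f(E(s'))-f(E(s))=\lim\sum_{j}\Big[f\big(\tilde H(\zeta(s_j),J(s_j))\big)-f\big(\tilde H(\zeta(s_j),J(s_{j-1}))\big)\Big].
\end{equation}
We choose $f(E)=\ln(E+K_2+1)$. Since
\[
\tilde H+K_2+1\ge1+b_m\tilde\cK,\qquad|\p_I\tilde H|\le K_2(1+\tilde\cK),
\]
the right-hand side of \eqref{energy} is at most $K_2\max(1,b_m^{-1})V$. Also $E(0)\le K_2(1+\max_{|p|\le L}\cK)$. It follows that $\tilde\cK(p(s))\le C$, and so $|\dot p|\le K_2(1+\tilde\cK(p))\le C$, with the same constant for all truncations at a level at least $L$. We set $P=L+CT$. If the level is at least $P$, then $\tilde H$ and $H$ agree along $\zeta$, and (i) follows. The Lagrangians of two such truncations agree along the maximizers of either one, so they give the same $v$.

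\subsection{Regularity in space and time}

Let $\gamma$ be a maximizer for $(t,x)$ and let $|h|\le t$. The curve $\gamma(s)+sh/t$ has bounded speed, and Taylor's formula gives
\[
v(t,x+h)\ge v(t,x)+p(t)\cdot h-\frac Ct|h|^2 .
\]
As this holds at every $x$, we get the first and third bounds in \eqref{reg}. For $s<t$, dynamic programming gives
\[
v(s,x)-C(t-s)\le v(t,x)\le v(s,\gamma(s))+C(t-s)\le v(s,x)+C(t-s),
\]
which is the second bound. By Section \ref{s.pre}, $v$ is a viscosity solution. If $v$ is differentiable at $(t,x)$ and $J$ is continuous at $t$, dynamic programming also gives $\p_tv+q\cdot\nabla v\ge-\Lambda(x,q,J(t))$ for all $q$, with equality for $q=\dot\gamma(t)$. Thus \eqref{HJJ} holds almost everywhere, and Theorem \ref{th.reg} is proved.

\section{An error estimate for the linear equations}\label{s.lin}

Replacing $I_\e$ by a given function $J$ makes \eqref{par} and \eqref{int} linear. These linear equations satisfy the comparison principle for bounded sub- and supersolutions, understood in the sense of distributions for \eqref{par} and almost everywhere for \eqref{int}.

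\begin{theorem}\label{th.lin}
Let $g\in\cD$, $J\in\cJ$ and $\e\le1/2$. Let $n$ solve \eqref{par} or \eqref{int} with $J$ in place of $I_\e$ and $n(0,\cdot)=e^{g/\e}$. Then
\[
\big|\,\e\ln n-S[g,J]\,\big|\le C\e|\ln\e|\qquad\text{on }[0,T]\times\R^d .
\]
\end{theorem}

We write $v=S[g,J]$. The lower bound uses the semiconvexity of $v$. The upper bound uses a semiconcave function that solves the same equation almost everywhere.

\subsection{Sub- and supersolutions}\label{s.sub}

Let $w$ be Lipschitz and bounded above, with $|\nabla w|\le C$ and $\p_sw=H(x,\nabla w,J(s))$ a.e. Suppose that $D^2w(s,\cdot)\le\lambda(s)\,\mathrm{Id}$ for $s\in[s_0,s_1]$, where $\lambda\ge0$ is continuous. We claim that
\begin{equation}\label{super}
\exp\Big(\frac{w(s,x)}\e+C\int_{s_0}^s(1+\lambda)\Big)\quad\text{is a supersolution on }[s_0,s_1].
\end{equation}
For \eqref{par} this follows from $\e^2\Delta e^{w/\e}\le(|\nabla w|^2+d\e\lambda)e^{w/\e}$. For \eqref{int}, at a point of differentiability, let $\alpha=(w(s,x+\e z)-w(s,x))/\e$ and $\beta=\nabla w(s,x)\cdot z$. Then $|\alpha|,|\beta|\le C|z|$ and $\alpha-\beta\le\e\lambda|z|^2$. Since $b$ is Lipschitz,
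\[
\int K(z)\,b(x+\e z,J)\,e^{\alpha}dz\le b(x,J)\,\cK(\nabla w)+K_2\,\e\int K(z)\big(|z|+\lambda|z|^2\big)e^{C|z|}dz,
\]
which proves \eqref{super}. In the same way, if $D^2w\ge-\lambda\,\mathrm{Id}$, then $\exp(w/\e-C\int_{s_0}^s(1+\lambda))$ is a subsolution.

Over a time $\e$, no second derivative is needed. If $|\nabla w_0|\le C$, the solution $\tilde n$ that equals $e^{w_0/\e}$ at time $s_0$ satisfies
\begin{equation}\label{layer}
|\e\ln\tilde n(s,\cdot)-w_0|\le C\e\qquad\text{for }s_0\le s\le s_0+\e .
\end{equation}
For \eqref{int}, the functions $e^{(w_0\pm C(s-s_0))/\e}$ are a super- and a subsolution. For \eqref{par}, $\tilde n(s,\cdot)$ is, up to a factor between $e^{-K_2}$ and $e^{K_2}$, the convolution of $e^{w_0/\e}$ with a centered Gaussian of covariance at most $2\e^2\mathrm{Id}$.

\subsection{The lower bound}

For $t\le\e$, \eqref{layer} and \eqref{reg} give $|\e\ln n-v|\le C\e$. On $[\e,T]$ we use the subsolution built from $w=v$ and $\lambda(s)=C/s$. It yields $\e\ln n(t,\cdot)\ge v(t,\cdot)-C\e-C\e\ln(t/\e)$.

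\subsection{The upper bound}

Fix $t\in(\e,T]$. Using a truncation at a high enough level, define for $0\le s\le t$
\[
w(s,x)=\min_{\gamma(s)=x}\Big[v(t,\gamma(t))+\int_s^t\Lambda(\gamma,\dot\gamma,J)\Big].
\]
Then $w(t,\cdot)=v(t,\cdot)$, and $w(0,\cdot)\ge g$ by the definition of $v$. The function $(\sigma,x)\mapsto-w(t-\sigma,x)$ has the form \eqref{S}, with the $P$-Lipschitz datum $-v(t,\cdot)$, with $J(t-\cdot)$ in place of $J$, and with $\cK(-p)$ in place of $\cK(p)$. Theorem \ref{th.reg} applies to it and gives
\[
|\nabla w|+|\p_sw|\le C,\qquad\p_sw=H(x,\nabla w,J(s))\ \text{ a.e.},\qquad D^2w(s,\cdot)\le\frac C{t-s}\,\mathrm{Id}.
\]
By \eqref{super} on $[0,t-\e]$,
\[
\e\ln n(t-\e,\cdot)\le w(t-\e,\cdot)+C\e+C\e\ln(t/\e)\le v(t,\cdot)+C\e|\ln\e| .
\]
We pass from $t-\e$ to $t$ by \eqref{layer} with $w_0=v(t,\cdot)$. This proves Theorem \ref{th.lin}.

\section{Stability results for equation (\ref{HJ})}\label{s.stab}

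We now take the constraint into account. We show that it forces $I$ to have bounded variation, and then that it determines $I$ in a stable way. By \eqref{a2}--\eqref{a3}, the equation $G(x,\Theta(x))=0$ defines a Lipschitz function $\Theta:\R^d\to[I_m,I_M]$, and $G(x,I)$ has the sign of $\Theta(x)-I$.

\begin{theorem}\label{th.mon}
Let $(u,I)$ be a solution of \eqref{HJ} with admissible datum. Then $I(t)=\max_{Z(t)}\Theta$ for a.e.\ $t$. This representative is right-continuous, and $I(t)+C_0t$ is nondecreasing for $C_0=K_2|\nabla\cK(0)|\,\mathrm{Lip}(\Theta)$. For $x\in Z(t)$,
\begin{equation}\label{theta}
\Theta(x)\le I(t),\qquad\text{and}\qquad I(t-)\le\Theta(x)\ \text{ if }t>0 .
\end{equation}
\end{theorem}

We always use this representative, and we take $V\ge I_M+2C_0T$, so that $I\in\cJ$.

\begin{theorem}\label{th.stab}
Let $g_0,g_1\in\cD$ and $J_0,J_1\in\cJ$ satisfy $|F[g_i,J_i]|\le\eta\le1$ on $[0,T]$ for $i=0,1$. Set $W(t)=\int_0^t(J_1-J_0)$. There is a constant $\rho_0\le C$ such that, for all $\rho\in[0,\infty]$,
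\begin{gather*}
\|W\|_\infty+\sup_{t\le T,\ |x|\le\rho}\big|S[g_1,J_1]-S[g_0,J_0]\big|\le C\Big(\eta+\sup_{|x|\le\rho+\rho_0}|g_1-g_0|\Big),\\
\|J_1-J_0\|_{L^1(0,T)}^2\le C\|W\|_\infty .
\end{gather*}
\end{theorem}

\subsection{A one-sided bound on $I$}

We prove Theorem \ref{th.mon} on an arbitrary interval $[0,T]$. By Section \ref{s.pre}, $u=S[u^0,I]$ for any truncation at a high enough level. The sets $Z(t)$ are nonempty and uniformly bounded, and their graph is closed. So $m(t)=\max_{Z(t)}\Theta$ is upper semicontinuous.

Note that $-\Lambda(x,q,I)\le G(x,I)$, with equality for $q=-b(x,I)\nabla\cK(0)$. Let $x\in Z(t)$. Let $\gamma$ be a maximizer for $(t,x)$, and let $\xi$ solve $\dot\xi=-b(\xi,I)\nabla\cK(0)$ with $\xi(t)=x$. Since $u\le0=u(t,x)$, dynamic programming gives, for small $h>0$,
\begin{equation}\label{two}
\int_{t-h}^tG(\gamma(s),I(s))\,ds\ge0\quad\text{if }t>0,\qquad\int_t^{t+h}G(\xi(s),I(s))\,ds\le0\quad\text{if }t<T .
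\end{equation}
At a Lebesgue point $t$ of $I$ we obtain $G(x,I(t))=0$ for all $x\in Z(t)$. Hence $I=m$ a.e.

Now take any $t<T$, and $x\in Z(t)$ with $\Theta(x)=m(t)$. By the second inequality in \eqref{two}, there are times $s>t$, arbitrarily close to $t$, at which
\[
m(s)=I(s)\ge\Theta(\xi(s))\ge m(t)-C_0(s-t).
\]
Let $f(s)=m(s)+C_0s$ and $t_1<t_2$. The set $\{s\in[t_1,t_2]:f(s)\ge f(t_1)\}$ is closed, and by the last inequality its largest element is $t_2$. Thus $f$ is nondecreasing. Being upper semicontinuous, it is right-continuous. Finally, \eqref{theta} follows from the definition of $m$ and the first inequality in \eqref{two}.

\subsection{A Volterra inequality}

\begin{lemma}\label{l.volt}
Let $g\in\cD$ and $J_0,J_1\in\cJ$. Let $W(t)=\int_0^t(J_1-J_0)$, let $\mu=dt+|dJ_0|+|dJ_1|$ on $(0,T)$, and let $\Phi(t)=\int_{(0,t)}|W|\,d\mu$. Then, for all $t\le T$ and $x\in\R^d$,
\begin{gather}
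\big|S[g,J_1]-S[g,J_0]\big|(t,x)\le C\big(|W(t)|+\Phi(t)\big),\label{v1}\\
|W(t)|\le K_1\big|F[g,J_1]-F[g,J_0]\big|(t)+C\,\Phi(t).\label{v2}
\end{gather}
\end{lemma}

\begin{proof}
For $\theta\in[0,1]$ let $J_\theta=J_0+\theta(J_1-J_0)\in\cJ$. Fix $t>0$, and let $f(\theta)$ be either $S[g,J_\theta](t,x)$ or $F[g,J_\theta](t)$. The supremum defining $F$ is attained, because $S[g,J_\theta]\le g+CT$. By Theorem \ref{th.reg}, $f$ is the maximum of the functions $\theta\mapsto\cA_t(\gamma;g,J_\theta)$ over a fixed family of curves with $|\dot\gamma|\le C$. These functions are $C^1$ and uniformly Lipschitz, so $f$ is Lipschitz.

Let $\theta\in(0,1)$ be a point of differentiability of $f$, and let $\gamma$ be a maximizer for this $\theta$, with momentum $p$. The action of $\gamma$ touches $f$ from below at $\theta$, and $\p_I\Lambda=-\p_IH$ at conjugate points. Therefore
\[
f'(\theta)=\int_0^tk(s)\,W'(s)\,ds,\qquad k(s)=\p_IH(\gamma(s),p(s),J_\theta(s)).
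\]
By Theorem \ref{th.reg} and \eqref{a3}, $|k|\le C$ and $|dk|\le C\mu$. Since $W$ is Lipschitz and $W(0)=0$, integration by parts gives
\begin{equation}\label{ipp}
\Big|\int_0^tk\,W'\,ds-k(t-)W(t)\Big|\le C\,\Phi(t).
\end{equation}
Integrating in $\theta$ proves \eqref{v1}. When $f(\theta)=F[g,J_\theta](t)$ we also have $p(t)=0$, so that
\[
k(t-)=\p_IG(\gamma(t),J_\theta(t-))\le-K_1^{-1}.
\]
Then $-\mathrm{sgn}(W(t))f'(\theta)\ge K_1^{-1}|W(t)|-C\Phi(t)$ for a.e.\ $\theta$, and integrating in $\theta$ proves \eqref{v2}.
\end{proof}

\subsection{Proof of Theorem \ref{th.stab}}

Let $J\in\cJ$. Maximizers have bounded speed, so
\begin{equation}\label{speed}
\big|S[g_1,J]-S[g_0,J]\big|(t,x)\le\sup_{|y-x|\le CT}|g_1-g_0|(y).
\end{equation}
We have $\max g_i=F[g_i,J_i](0)\ge-1$ and $|S[g_i,J]-g_i|\le CT$. Thus the maximum points of $S[g_i,J](t,\cdot)$ lie in a fixed ball. For a suitable $\rho_0\ge CT$ we deduce
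\[
\big|F[g_0,J_1]-F[g_0,J_0]\big|\le2\eta+\big|F[g_0,J_1]-F[g_1,J_1]\big|\le2\eta+\sup_{|x|\le\rho_0}|g_1-g_0| .
\]
The bound on $W$ now follows from \eqref{v2} and \eqref{gron}, since $\mu((0,T))\le T+2V$. The bound on $S$ follows from \eqref{v1} and \eqref{speed}.

Cut $[0,T]$ into $j$ equal intervals. On each of them, $J_1-J_0$ differs from its mean by at most its variation there. Hence $\|J_1-J_0\|_{L^1}\le2j\|W\|_\infty+2VT/j$. As $\|W\|_\infty\le C$, optimizing in $j$ gives the last estimate.

\section{Asymptotic behavior of $u_\e$}\label{s.asy}

We combine Theorems \ref{th.lin} and \ref{th.stab}. We also need an elementary bound: if $|\nabla w|\le C$ and $w\le C-A|x|$, then for $\e\le1$
\begin{equation}\label{lap}
C^{-1}\e^d\,e^{\max w/\e}\le\int e^{w/\e}dx\le C\,e^{\max w/\e}+Ce^{-1/\e}.
\end{equation}
For the left inequality, integrate over the ball of radius $\e$ around a maximum point. For the right one, treat separately a large fixed ball and its complement.

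\begin{proof}[Proof of Theorems \ref{th.wp} and \ref{th.rate}]
\textbf{Step 1 (Approximate constraint).} Assume \eqref{a4} and $u_\e^0\in\cD$, and set $v_\e=S[u_\e^0,I_\e]$. By Theorems \ref{th.BMP} and \ref{th.lin},
\begin{equation}\label{uv}
|u_\e-v_\e|\le C\e|\ln\e|\qquad\text{on }[0,T]\times\R^d .
\end{equation}
The mass of $n_\e(t,\cdot)$ lies between two positive constants, so $\e^C\le\int e^{v_\e(t,x)/\e}dx\le\e^{-C}$. By \eqref{reg} and \eqref{lap}, for small $\e$,
\begin{equation}\label{almost}
\big|F[u_\e^0,I_\e]\big|\le C\e|\ln\e|\qquad\text{on }[0,T].
\end{equation}
At $t=0$ this shows that any locally uniform limit of $u_\e^0$ is admissible.

\medskip
\textbf{Step 2 (Existence).} Let $u^0$ be admissible. Take $u_\e^0=u^0+c_\e$, with $c_\e$ such that $I_\e(0)=I_m$. By \eqref{lap}, $c_\e\to0$. By Helly's theorem, a subsequence of $I_\e$ converges pointwise to some $I\in\cJ$. From \eqref{almost} and \eqref{v1} we get $F[u^0,I]=0$. By Theorem \ref{th.reg}, $(S[u^0,I],I)$ solves \eqref{HJ} on $[0,T]$.

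\medskip
\textbf{Step 3 (Uniqueness and stability).} By Theorem \ref{th.mon}, every solution satisfies $I\in\cJ$, $u=S[u^0,I]$ and $F[u^0,I]=0$. Theorem \ref{th.stab} with $\eta=0$ and $\rho=\infty$ gives the estimate of Theorem \ref{th.wp}, and hence uniqueness on $[0,T]$. The solutions for different $T$ therefore agree, and Theorem \ref{th.wp} is proved.

\medskip
\textbf{Step 4 (Rates).} Under the assumptions of Theorem \ref{th.rate}, apply Theorem \ref{th.stab} to $(g_0,J_0)=(u^0,I)$ and $(g_1,J_1)=(u_\e^0,I_\e)$. By \eqref{almost} we may take $\eta=C\e|\ln\e|$. Together with \eqref{uv}, this gives \eqref{r1} and \eqref{r2}. Their optimality is proved in Appendix \ref{ap.opt}.

\medskip
\textbf{Step 5 (Pointwise limit of $I_\e$).} Let $t\in(0,T)$ be a continuity point of $I$. By \eqref{bv}, $I_\e'\ge-C$ on $[t/2,T]$ for small $\e$. Thus, for small $h>0$,
\[
\frac1h\int_{t-h}^tI_\e-Ch\le I_\e(t)\le\frac1h\int_t^{t+h}I_\e+Ch .
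\]
We let $\e\to0$ and then $h\to0$.
\end{proof}

\section{Concentration on a single Dirac mass}\label{s.gen}

In this section we assume \eqref{a5} and prove Theorem \ref{th.gen}. Then $I$ is nondecreasing. Also $\cK\ge\cK(0)$, so that $\p_IH=\p_IG+\p_Ib\,(\cK-\cK(0))<0$. We first study the initial points of the optimal curves, then show how to remove some of them by a small perturbation, and conclude by Baire's theorem.

The map $g\mapsto g-g(0)$ is an isometry from $X$ onto the open subset $\{\limsup_{|x|\to\infty}f(x)/|x|<0\}$ of the Banach space of $C^1$ functions $f$ with bounded gradient and $f(0)=0$. So $X$ is a Baire space. Each point of $X$ has a neighborhood contained in one set $\cD$, and convergence in $X$ implies locally uniform convergence. By Theorem \ref{th.stab}, the multiplier $I\in L^1(0,T)$ depends continuously on the datum $g\in X$.

\subsection{Initial points of the optimal curves}

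Let $(u,I)$ be the solution with datum $g\in X$. For $t\le T$, call a curve \emph{optimal at time $t$} if $\cA_t(\gamma;g,I)=0$, which is the largest possible value. Let $Y(t)=Y_g(t)$ be the set of initial points of these curves, so that $Y(0)=\{g=0\}$.

Let $(\gamma_y,p_y)$ be the solution of \eqref{ham} with $J=I$ that starts from $(y,\nabla g(y))$. It exists on $[0,T]$, by the bounds of Section \ref{s.curves}. By Theorem \ref{th.reg} and uniqueness for \eqref{ham}, an optimal curve starting at $y$ coincides with $\gamma_y$. Hence
\begin{equation}\label{ZY}
Z(t)=\{\gamma_y(t):y\in Y(t)\},\qquad p_y(t)=0\ \text{ for }y\in Y(t).
\end{equation}
Solutions of \eqref{ham} and their actions depend continuously on the initial value and on $J\in L^1$. This gives the following closedness property:
\begin{equation}\label{closed}
\begin{array}{c}
\text{if $g_k\to g$ in $X$, $t_k\to t$ and $y_k\in Y_{g_k}(t_k)$,}\\
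\text{then $(y_k)$ is bounded and its limit points belong to $Y_g(t)$.}
\end{array}
\end{equation}

\begin{lemma}\label{l.int}
For each $y$, the set $\{t\in[0,T]:y\in Y(t)\}$ is empty or is a closed interval.
\end{lemma}

\begin{proof}
It is closed by \eqref{closed}. Let it contain $t_1<t_2$, and let $E(s)=H(\gamma_y(s),p_y(s),I(s))$. By \eqref{energy}, $E$ is nonincreasing. By \eqref{ZY} and \eqref{theta},
\[
E(t_1)=G(\gamma_y(t_1),I(t_1))\le0\le G(\gamma_y(t_2),I(t_2-))=E(t_2-).
\]
So $E=0$ on $[t_1,t_2)$. Almost everywhere on this interval,
\[
\frac d{ds}\cA_s(\gamma_y;g,I)=E-p_y\cdot\nabla_pH=-b\,p_y\cdot\nabla\cK(p_y)\le0 ,
\]
because $\cK$ is convex and $\nabla\cK(0)=0$. The action vanishes at $t_1$ and at $t_2$, hence on $[t_1,t_2]$.
\end{proof}

\subsection{A perturbation lemma}

Let $\mu=dt+2\,dI$ on $(0,T)$. Given $\tau\in(0,T)$ and a closed ball $D$, let $D'$ be the concentric open ball with twice the radius. The times at which all optimal curves start in $D'$ form the set
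\[
N=N(\tau,D)=\{t\in[0,\tau]:Y(t)\subset D'\},
\]
which is relatively open by \eqref{closed}. If this set is small, then lowering $g$ on $D$ has little effect on $I$.

\begin{lemma}\label{l.pert}
For each $g\in X$ there is $\eta>0$ with the following property. If
\begin{equation}\label{small}
0\notin\overline N\qquad\text{and}\qquad\mu(\overline N)<\eta,
\end{equation}
then there are $g_a\in X$, tending to $g$ as $a\downarrow0$, such that $Y_{g_a}(t)\cap D=\emptyset$ for all $t\in(0,\tau]\setminus N$.
\end{lemma}

\begin{proof}
Take $h\in C_c^\infty(D')$ with $0\le h\le1$ and $h=1$ on $D$, and set $g_a=g-ah$. If $g\in\cD(L,A,B)$, then $g_a\in\cD(L+1,A,B)$ for small $a$. So the constants below do not depend on $a$, $\tau$ or $D$.

Clearly $-a\le F[g_a,I]\le0$. For $t\in[0,\tau]\setminus N$, some optimal curve starts outside $D'$, and thus $F[g_a,I](t)=0$. This applies to $t=0$ and shows that $g_a\in X$.

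Let $I_a$ be the multiplier for $g_a$, so that $F[g_a,I_a]=0$. We use Lemma \ref{l.volt} with the datum $g_a$, with $J_0=I$, $J_1=I_a$, and the measure $\mu_a=dt+dI+dI_a$. For $t\le\tau$ it gives $|W(t)|\le K_1a\mathbf 1_N(t)+C\Phi(t)$. Integrating against $\mu_a$, we find
\[
\Phi(t)\le K_1a\,\mu_a(N)+C\int_{(0,t)}\Phi\,d\mu_a .
\]
By \eqref{gron}, $\Phi\le Ca\mu_a(N)$ on $[0,\tau]$. Therefore
\begin{equation}\label{gain}
|W(t)|+\Phi(t)\le Ca\,\mu_a(N)\qquad\text{for }t\in[0,\tau]\setminus N .
\end{equation}

Suppose that a curve $\gamma$ with $\gamma(0)\in D$ is optimal for $g_a$ at a time $t\in(0,\tau]\setminus N$. Since $\cA_t(\gamma;g_a,I)=\cA_t(\gamma;g,I)-a\le-a$, we have
\[
a\le\cA_t(\gamma;g_a,I_a)-\cA_t(\gamma;g_a,I)=\int_0^tk\,W'ds,\qquad
k=-\int_0^1\p_I\Lambda\big(\gamma,\dot\gamma,I+\theta(I_a-I)\big)d\theta .
\]
As $\dot\gamma=-\nabla_pH(\gamma,p,I_a)$ and $|\dot\gamma|+|\dot p|\le C$, we again have $|k|\le C$ and $|dk|\le C\mu_a$. By \eqref{ipp} and \eqref{gain}, $a\le C_1a\,\mu_a(N)$ for some constant $C_1$. We choose $\eta=1/C_1$, so that $\mu_a(N)\ge\eta$.

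On the other hand, $I_a\to I$ in $L^1$ and these functions are nondecreasing, so $\mu_a\to\mu$ vaguely on $(0,T)$. The set $\overline N$ is compact in $(0,T)$, and hence $\limsup_{a\to0}\mu_a(N)\le\mu(\overline N)<\eta$. Thus no such curve exists when $a$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{th.gen}}

\textbf{Step 1 (The set $X_0$).} Consider the countably many pairs $(\tau,D)$ for which $\tau\in(0,T)$ and the center and radius of $D$ are rational. Let
\[
\cT_g=\cT_g(\tau,D)=\{t\in[0,\tau]:Y_g(t)\cap D\ne\emptyset\}.
\]
By \eqref{closed} this set is closed, and $\limsup_k\mathbf 1_{\cT_{g_k}}\le\mathbf 1_{\cT_g}$ whenever $g_k\to g$. By Fatou's lemma, its Lebesgue measure $|\cT_g|$ is an upper semicontinuous function of $g$. Such a function on a Baire space is continuous at the points of a dense $G_\delta$ set. Let $X_0$ be the intersection of these sets over all rational pairs and all integers $T\ge1$.

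Fix $g\in X_0$ and $T$. If a rational pair satisfies \eqref{small}, then Lemma \ref{l.pert} and Fatou's lemma give
\[
|\cT_g|=\lim_{a\to0}|\cT_{g_a}|=\lim_{a\to0}|\cT_{g_a}\cap N|\le|\cT_g\cap N| .
\]
So $\cT_g\setminus N$ is a null set. Let $\mathcal N$ be the union of these null sets and of the set of jumps of $I$.

\medskip
\textbf{Step 2 ($Y(t)$ is a single point for $t\in(0,T)\setminus\mathcal N$).} Suppose that $Y(t)$ contains $y_1\ne y_2$. Let $\alpha_i$ be the first time $s$ at which $y_i\in Y(s)$, and number the points so that $\alpha_2\le\alpha_1=:\alpha$. By Lemma \ref{l.int}, both points belong to $Y(s)$ for all $s\in[\alpha,t]$. Since $\mu(\{t\})=0$, we can choose a rational $\tau\in(t,T)$ with $\mu([t,\tau])<\eta$. For $0<r<|y_1-y_2|$, define
\[
N_r=\big\{s\in[0,\tau]:|y-y_1|<r\text{ for all }y\in Y(s)\big\},\qquad N_*=\bigcap_r\overline{N_r}.
\]
By \eqref{closed}, $y_1\in Y(s)$ for $s\in N_*$, so $N_*\subset[\alpha,\tau]$. Because of $y_2$, the sets $N_r$ do not meet $[\alpha,t]$. Hence
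\[
N_*\subset\{\alpha\}\cup[t,\tau].
\]

Suppose that $\alpha<t$ and $\alpha\in N_*$. Then there are $s_k\to\alpha$, necessarily with $s_k<\alpha$, and $z_k\in Y(s_k)$ with $z_k\to y_1$. In particular $\alpha>0$. By \eqref{theta},
\[
\Theta(\gamma_{z_k}(s_k))\le I(s_k),\qquad\text{and}\qquad\Theta(\gamma_{y_1}(s))\ge I(s-)\ge I(\alpha)\quad\text{for }s\in(\alpha,t).
\]
Letting $k\to\infty$ and $s\downarrow\alpha$, we get $I(\alpha)\le\Theta(\gamma_{y_1}(\alpha))\le I(\alpha-)$. Thus $\mu(\{\alpha\})=0$.

In all cases, therefore, $0\notin N_*$ and $\mu(N_*)<\eta$. The compact sets $\overline{N_r}$ decrease to $N_*$, so $N_r$ satisfies \eqref{small} for small $r$. Take a rational ball $D\ni y_1$ with $D'\subset\{|y-y_1|<r\}$. Then $N(\tau,D)\subset N_r$ satisfies \eqref{small}, and $t\in\cT_g(\tau,D)\setminus N(\tau,D)\subset\mathcal N$. This is a contradiction.

\medskip
\textbf{Step 3 (Limit of $n_\e$).} Let $u^0=g$ and $t\in(0,T)\setminus\mathcal N$. By \eqref{ZY}, $Z(t)$ is a single point $\bar x(t)$, and $G(\bar x(t),I(t))=0$ by \eqref{theta}. We know that $u_\e\to u$ locally uniformly, and $u_\e\le C-A|x|$ by \eqref{uv}. So the mass of $n_\e(t,\cdot)$ outside any neighborhood of $\bar x(t)$ tends to zero. Since $\int\psi\,n_\e(t,\cdot)=I_\e(t)\to I(t)$, the theorem follows. \qed

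\appendix

\section{Irregular initial data for equation (\ref{par})}\label{ap.rough}

Here $n_\e^0$ satisfies only \eqref{a4}, and it may vanish on large sets. For $L\ge2A$, let $\kappa$ be the probability density proportional to $e^{-L|h|/\e}$, and set
\[
g_\e^L=\e\ln(\kappa*n_\e^0).
\]
Since $\int\kappa(h)e^{L|h|/2\e}dh=2^d$, we have $g_\e^L\in\cD(L,A,B+1)$ for small $\e$. By \eqref{lap}, $\max g_\e^L\to0$. So the family $g_\e^L$ always has locally uniformly convergent subsequences, and their limits are admissible.

\begin{theorem}\label{th.rough}
Assume \eqref{a1}--\eqref{a4}, let $n_\e$ solve \eqref{Ie}--\eqref{par}, and let $Q=[t_0,T]\times\{|x|\le\rho\}$ with $t_0>0$ and $\rho<\infty$. There is $L_Q$ such that the following holds for each $L\ge L_Q$. If $g_\e^L\to u^0$ locally uniformly along a sequence $\e\to0$, then along this sequence \eqref{r2} holds, and \eqref{r1} holds on $Q$. Here $u_\e^0$ is replaced by $g_\e^L$ in $\delta_\e$, and the constants depend also on $Q$ and $L$.
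\end{theorem}

\begin{proof}
Let $\tilde n$ solve the linear equation with $J=I_\e$ and datum $\kappa*n_\e^0$. We claim that
\begin{equation}\label{harn}
C^{-1}\le\frac{\int\tilde n(t,x)\,dx}{\int n_\e(t,x)\,dx}\le C\quad\text{on }[0,T],\qquad C^{-1}\le\frac{\tilde n}{n_\e}\le C\quad\text{on }Q .
\end{equation}
Given \eqref{harn}, Theorem \ref{th.lin} applied to $\tilde n$ yields \eqref{almost}, and \eqref{uv} on $Q$, with $g_\e^L$ in place of $u_\e^0$. Step 4 of Section \ref{s.asy} then applies without change.

To prove \eqref{harn} we use the Feynman-Kac formula, which was applied to this model in \cite{CH}. If $\beta$ is a Brownian bridge on $[0,t]$, the fundamental solution is
\[
\Gamma(t,x,y)=\frac{e^{-|x-y|^2/4\e t}}{(4\pi\e t)^{d/2}}\ \mathbb E\exp\Big(\frac1\e\int_0^tR\big(y+\tfrac st(x-y)+\sqrt{2\e}\,\beta_s,I_\e(s)\big)ds\Big).
\]
We have $n_\e=\int\Gamma(t,x,y)\,n_\e^0(y)\,dy$ and $\tilde n=\iint\Gamma(t,x,y+h)\,\kappa(h)\,n_\e^0(y)\,dh\,dy$. The ratio $\Gamma(t,x+h,y+h)/\Gamma(t,x,y)$ lies between $e^{-K_2T|h|/\e}$ and $e^{K_2T|h|/\e}$. Integrating in $x$, we get the first part of \eqref{harn} when $L\ge2K_2T$.

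For small $\e$, half of the mass of $n_\e^0$ lies in $\{|y|\le(B+1)/A\}$. Hence $n_\e\ge(4\pi\e t)^{-d/2}e^{-C_Q/\e}$ on $Q$, with $C_Q$ independent of $L$. The region $|y|>M$ contributes at most
\[
(4\pi\e t)^{-d/2}e^{K_2T/\e}\int_{|y|>M}e^{(B-A|y|)/\e}dy
\]
to each of $n_\e$ and $\tilde n$. We fix $M$, independent of $L$, so that this is at most $n_\e/2$ on $Q$. Now let $L\ge(\rho+M+1)/t_0+2K_2T$. For $(t,x)\in Q$ and $|y|\le M$, the ratio $\Gamma(t,x,y+h)/\Gamma(t,x,y)$ is at most $e^{L|h|/2\e}$ for all $h$, and at least $e^{-L|h|/2\e}$ for $|h|\le1$. Integrating against $\kappa(h)n_\e^0(y)$ gives the second part of \eqref{harn}.
\end{proof}

\section{Optimality of the estimates (\ref{r1})--(\ref{r2})}\label{ap.opt}

The examples work for both models. Take $d=1$, $\psi=b=1$ and $R(x,I)=r(x)-I$. The function $r$ is smooth and nondecreasing, equal to $3+x$ on $[-1,1]$, to $1$ for $x\le-3$, and to $5$ for $x\ge3$. Then \eqref{a2} holds with $I_m=1+\cK(0)$ and $I_M=5+\cK(0)$. Our initial data will be uniformly Lipschitz and satisfy
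\[
I_\e(0)=3,\qquad\|u_\e^0-u^0\|_\infty=O(\e|\ln\e|),\qquad u^0(x)\le-|x|/2\ \text{ for }|x|\ge1 .
\]
By \eqref{r1} and \eqref{reg}, there is $\tau\in(0,\min(T,1/16)]$ such that $u_\e(s,x)\le-|x|/4$ for $|x|\ge1$, $s\le\tau$ and small $\e$.

\subsection{An identity for exponential moments}

For $q,s\in[0,\tau]$, let $M(s)=\int n_\e(s,x)e^{(q-s)x/\e}dx$. In both models,
\[
\e M'(s)=\int\big(r(x)-x+\cK(s-q)-I_\e(s)\big)\,n_\e(s,x)\,e^{(q-s)x/\e}dx .
\]
The interval $[-1,1]$ contributes at least $C^{-1}e^{-1/(16\e)}$ to $M$. Its complement contributes $O(e^{-3/(16\e)})$ to $M$ and to $\e M'$. Therefore, uniformly in $q,t\in[0,\tau]$,
\begin{equation}\label{mom}
\e\ln M(t)=\e\ln M(0)+\int_0^t\big(3+\cK(s-q)-I_\e(s)\big)ds+O(\e).
\end{equation}
Set $W_\e(t)=\int_0^t(I_\e-I)$ and, for $|\lambda|\le\tau$,
\[
E_\e(t,\lambda)=\e\ln\int e^{(u_\e(t,x)+\lambda x)/\e}dx-\max_x\big(u(t,x)+\lambda x\big).
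\]
By Laplace's method $E_\e\to0$, and $E_\e(t,0)=\e\ln I_\e(t)=O(\e)$. Subtracting from \eqref{mom} its limit as $\e\to0$ gives $E_\e(t,q-t)=E_\e(0,q)-W_\e(t)+O(\e)$. With $q=t$ and with $q=0$, we obtain, uniformly in $t\le\tau$,
\begin{equation}\label{WE}
W_\e(t)=E_\e(0,t)+O(\e),\qquad E_\e(t,-t)=-W_\e(t)+O(\e).
\end{equation}

\subsection{The rate $\e|\ln\e|$}

Let $u^0(x)=-(|x|-\frac12)_+$ and $u_\e^0=u^0+\e\ln\frac3{1+2\e}$. The initial error is only $O(\e)$. For fixed $t\in(0,\tau]$,
\[
\int e^{(u^0(x)+tx)/\e}dx\sim\frac{\e}{t(1-t)}\,e^{t/2\e},\qquad\max_x(u^0(x)+tx)=\frac t2 .
\]
By \eqref{WE}, $W_\e(t)=-\e|\ln\e|+O(\e)$. The region $|x|>1$ is negligible in $E_\e(t,-t)$, so we also get
\[
\sup_{|x|\le1}(u_\e-u)(t,x)\ge E_\e(t,-t)-C\e\ge\e|\ln\e|-C\e .
\]
Thus \eqref{r1} and the first estimate in \eqref{r2} are optimal.

\subsection{The rate $(\e|\ln\e|)^{1/2}$}

Let $u^0(x)=-x^2/2$ for $|x|\le1$ and $u^0(x)=\frac12-|x|$ otherwise. With $\delta=\e|\ln\e|$, set
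\[
u_\e^0(x)=u^0(x)+\delta\cos(x/\sqrt\delta)+c_\e ,
\]
where $c_\e=O(\delta)$ is such that $I_\e(0)=3$. In $E_\e(0,t)$ we may replace $u^0$ by $-x^2/2$ on all of $\R$, with an exponentially small error. At the times $t_j=j\pi\sqrt\delta\le\tau$, the substitution $x=t_j+\sqrt\delta\,\xi$ and \eqref{WE} give
\[
W_\e(t_j)=c_\e+\e\ln\sqrt\delta+\e\ln\int\exp\Big(|\ln\e|\big((-1)^j\cos\xi-\xi^2/2\big)\Big)d\xi+O(\e).
\]
The maximum of $(-1)^j\cos\xi-\xi^2/2$ is $(-1)^j$. By Laplace's method, the third term is $(-1)^j\delta+o(\delta)$, uniformly in $j$. Hence $|W_\e(t_{j+1})-W_\e(t_j)|\ge\delta$ for small $\e$. Summing over $j$, we conclude that
\[
\|I_\e-I\|_{L^1(0,\tau)}\ge\delta\Big\lfloor\frac{\tau}{\pi\sqrt\delta}\Big\rfloor\ge\frac{\tau}{4}\,(\e|\ln\e|)^{1/2}.
\]
This completes the proof of Theorem \ref{th.rate}.

\end{document}
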